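\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\G}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lmd}{\lambda}
\newcommand{\sgm}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\ptl}{\partial}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\psp}{\vspace{0.3cm}}
\begin{document}

\begin{center}{\Large\bf Derivation-Simple Algebras of Finite Rank and the\\[2mm] Structures of Their Lie Algebras of Witt Type}\end{center}
\begin{center}
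Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\Large\bf Abstract}\end{center}

{\small Over an algebraically closed field of characteristic 0, we classify the commutative associative algebras that are derivation-simple with respect to a Lie algebra of locally-finite derivations of finite rank. Su, Xu and Zhang treated the case in which this Lie algebra is commutative and finite-dimensional; both assumptions are removed here. One ingredient is that a finitely generated Lie algebra of derivations of a field is finite-dimensional if it has finite rank and its adjoint operators are locally-finite. We also give a standard form and an isomorphism criterion for the resulting simple Lie algebras of Witt type. The algebras of Su, Xu and Zhang are exactly those that arise from solvable Lie algebras of derivations.}

\section{Introduction}

A commutative associative algebra $\A$ and a Lie algebra $\D$ of its derivations give rise to the Lie algebra $\A\D$ of Witt type. Simple algebras of this kind were built from group algebras and polynomial algebras by Kawamoto [K], Osborn [O] and Xu [X]. Passman [P] related the simplicity of $\A\D$ to the absence of $\D$-stable ideals in $\A$ when $\D$ is commutative. Jordan [J] dropped commutativity: in characteristic different from 2, if $\D\neq 0$ and $\A$ has no nonzero proper $\D$-stable ideal, then $\A\D$ is simple.

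Su, Xu and Zhang [SXZ] classified the pairs $(\A,\D)$ without such ideals when $\D$ is commutative, finite-dimensional and locally-finite. They also found the isomorphism classes of the corresponding Lie algebras. Su, Zhao and Zhu [SZZ] obtained a color version of the classification. We shall classify the pairs when $\D$ is neither commutative nor finite-dimensional, but only of finite rank.

This involves a problem of Burnside type: does a finite subset of $\D$ generate a finite-dimensional Lie algebra? For finitely generated $\A$, the answer is yes. This was proved by Bezushchak, Petravchuk and Zelmanov [BPZ] for locally-nilpotent derivations, and recently by Belabbas [Be] for locally-finite derivations in characteristic 0. Chitayat, Daigle and Regeta [CDR] studied the question for algebras whose derivations are determined by their values on a finite set, and settled it for solvable $\D$. These results do not suffice here, since even the algebras in [SXZ] need not be finitely generated or of finite transcendence degree. We shall settle the problem for every domain of characteristic 0 and every $\D$ of finite rank, using only the local finiteness of the adjoint operators. This covers all the commutative domains of characteristic 0 in the setting of [CDR]. It strengthens the finiteness theorem of [Be] for domains, although [Be] also allows zero divisors. Without the rank condition the answer is negative ([BPZ], [CDR]).

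We now fix our terminology. The field $\F$ has characteristic 0, and it is algebraically closed except in statements 2.2--2.5. Associative algebras have an identity element. An operator $\xi$ is {\it locally-finite} if $\dim\F[\xi]v<\infty$ for every vector $v$. As in [SXZ], a set of operators is {\it locally-finite} if each of its members is. We say that $\A$ is {\it $\D$-simple} if $\A\neq0$ and its only $\D$-stable ideals are $0$ and $\A$. If $\A$ is a domain with fraction field $Q$, the {\it rank} of $\D$ is
$$\dim_Q Q\D,\qquad\mbox{where } Q\D\subset\Der Q.\eqno(1.1)$$
It is finite if $\D$ is finite-dimensional, and also if $\A$ has finite transcendence degree. A {\it weight vector} of weight $\al\in(\D/[\D,\D])^*$ is an element $u\neq0$ with $\xi(u)=\al(\xi)u$ for $\xi\in\D$. The common kernel of $\D$ is denoted by $\A^{\D}$.

Section 2 classifies the pairs $(\A,\D)$, with no condition on $\A^{\D}$. Section 3 treats the simple Lie algebras $\W=\A\D$ under the normalization used in [SXZ],
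$$\A^{\D}=\F.\eqno(1.2)$$

\section{Derivation-Simple Algebras}

In this section we construct a family of pairs and prove that it is complete. The link between locally-finite Lie algebras, algebraic groups and homogeneous spaces is a familiar one (cf. [CD], [M]). In our situation, however, no single algebraic group need integrate $\D$. We use four standard facts.

(F1) {\it A derivation $\xi$ preserving an ideal $I$ preserves every prime $\pp$ minimal over $I$.} Indeed, the kernel of $a\mapsto e^{s\xi}a\in(\A/\pp)[[s]]$ is a $\xi$-stable prime between $I$ and $\pp$. In particular, a $\D$-simple algebra is a domain.

(F2) {\it If $\A$ is $\D$-simple, then weight vectors are invertible, $K=\A^{\D}$ is a field, and nonzero weight spaces are lines over $K$. Moreover, $\Omega\otimes_K\A$ is $\D$-simple for every field $\Omega\supset K$.} The first assertions hold because a weight vector generates a stable ideal. For the last one, take a nonzero element $\sum c_i\otimes a_i$ of least length in a stable ideal. With the $c_i$ fixed, the possible $a_1$ form a nonzero stable ideal of $\A$, so we may take $a_1=1$. By minimality $\D$ kills the element, which therefore lies in $\Omega^{\times}$.

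(F3) {\it A unit $u$ of a domain $\A$ is an eigenvector of every locally-finite derivation $\xi$.} Indeed, $e^{s\xi}u$ is a unit of $\bigoplus_{c\in\F}\A[s]e^{cs}$. This is the group algebra of a torsion-free abelian group over the domain $\A[s]$, so $e^{s\xi}u=ue^{cs}$ for some $c$.

(F4) Let $G$ be a linear algebraic group over $\F$. Call a Lie algebra homomorphism $\dd\to\Lie G$ {\it dense} if its image is not contained in the Lie algebra of a proper closed subgroup. By [Bo, \S7], every Lie subalgebra of $\mathfrak{gl}(V)$, with $\dim V<\infty$, is dense in a unique closed subgroup of $GL(V)$, its {\it hull}. {\it If $\dd\to\Lie G$ is dense, then $G$ is connected, the Lie algebra of the commutator subgroup $(G,G)$ is the image of $[\dd,\dd]$, and $G$ and $\dd$ have the same stable subspaces and invariants in any rational $G$-module.} In particular, $G$ acts on a finite-dimensional module through the associative algebra generated by $\dd$. So the assertion on stable subspaces and invariants survives extension of scalars.
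\psp

Here is the construction. Take a finite-dimensional Lie algebra $\dd$, a dense homomorphism $\dd\to\Lie G$ and an extension field $K$ of $\F$. Let $\B$ be a finitely generated commutative $K$-algebra on which $G$ acts rationally by $K$-automorphisms, such that
$$\Spec(\bar K\otimes_K\B)\ \mbox{ is reduced and is a single $G(\bar K)$-orbit}.\eqno(2.1)$$
By (F4), $\B$ is $\dd$-simple and $\B^{\dd}=K$. Its weights form a group $\G_0$ by (F2). This group embeds in the character group of $G$, so it is free of finite rank. Hence we can choose weight vectors $x^{\al}\in\B$, $\al\in\G_0$, with $x^{\al}x^{\be}=x^{\al+\be}$.

Next take an additive group $\G$ with
$$\G_0\subset\G\subset(\dd/[\dd,\dd])^*,\eqno(2.2)$$
and a symmetric 2-cocycle $f:\G\times\G\to K^{\times}$ equal to 1 on $\G_0\times\G_0$. Let $K^f[\G]$ have the $K$-basis $\{x^{\al}\mid\al\in\G\}$, with
$$x^{\al}x^{\be}=f(\al,\be)x^{\al+\be},\qquad\xi(x^{\al})=\al(\xi)x^{\al}\quad\mbox{for }\xi\in\dd.\eqno(2.3)$$
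Then $\dd$ acts by $K$-linear derivations on
$$\A=\B\otimes_{K[\G_0]}K^f[\G]=\bigoplus_{\al\in\G/\G_0}\B x^{\al}.\eqno(2.4)$$
When this action is faithful, we call $(\A,\dd)$ a {\it standard pair}.
\psp

{\bf Theorem 2.1}. {\it Let $\A$ be a commutative associative algebra and let $\D$ be any Lie subalgebra of $\Der\A$. The following are equivalent.}

(a) {\it $\A$ is $\D$-simple, and $\D$ is locally-finite and of finite rank.}

(b) {\it Every finite subset of $\D$ lies in a finite-dimensional subalgebra $\dd\subset\D$ such that $(\A,\dd)$ is isomorphic to a standard pair and $\A\D=\A\dd$.}
\psp

If $\dd$ is commutative, then $\Spec\B$ is a torsor under a product of additive and multiplicative groups. Such a torsor is trivial, so $\A=K^f[\G][t_1,\dots,t_m]$, as in [SXZ, Theorem 2.1]. An example in which $\D$ is infinite-dimensional and not solvable is $\A=\F[SL_2][t]$ with $\D=\mathfrak{sl}_2\ltimes\F[SL_2]\ptl_t$.
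\psp

{\it Proof that} (b) {\it implies} (a). A standard pair is clearly locally-finite. The summands in (2.4) are $\dd$-stable, and if $bx^{\al}$ has weight $\be$, then $b$ has weight $\be-\al\in\G_0$. Hence
$$\mbox{the set of weight vectors of $\A$ is }\ \bigcup_{\be\in\G}K^{\times}x^{\be}.\eqno(2.5)$$
Let $I$ be a nonzero $\dd$-stable ideal. Take $0\neq u=\sum_i b_ix^{\al_i}\in I$ with the fewest components in (2.4). After multiplying by a unit, we have $\al_1=0$. The possible coefficients $b_1$ form a nonzero stable ideal of $\B$, so we may take $b_1=1$. By minimality $\dd(u)=0$, and (2.5) gives $u\in K^{\times}$. Thus $\A$ is $\dd$-simple, and (a) follows. $\Box$
\psp

The converse depends on the next theorem. In statements 2.2--2.5, $\F$ is an arbitrary field of characteristic 0.
\psp

{\bf Theorem 2.2}. {\it Let $Q$ be any extension field of $\F$, and let $L\subset\Der_{\F}Q$ be a finitely generated Lie $\F$-algebra with $\dim_QQL<\infty$. If $\ad v$ is locally-finite on $L$ for every $v\in L$, then $\dim_{\F}L<\infty$.}
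\psp

We need two lemmas. The first is an analogue of Schreier's lemma on subgroups of finite index.
\psp

{\bf Lemma 2.3}. {\it If $L$ is a finitely generated Lie algebra whose adjoint operators are locally-finite, then every subalgebra $H$ of finite codimension is finitely generated.}

{\it Proof}. Let $v_1,\dots,v_r$ be a basis of a complement of $H$. Let $E$ be a finite-dimensional generating subspace containing the $v_i$. The space
$$E'=\F[\ad v_1]\cdots\F[\ad v_r]E$$
is finite-dimensional. Put $E''=E'\cap H$, and let $H'$ be the subalgebra generated by $E''$. In $U(L)[[s_1,\dots,s_r]]$, set $g=e^{s_1v_1}\cdots e^{s_rv_r}$. The coefficients of $g$ span the space $Z$ with basis the ordered monomials in the $v_i$.

The series $(\ptl g/\ptl s_i)g^{-1}$ lies in $E'[[s]]$ and has constant term $v_i$. So these $r$ series form an $\F[[s]]$-basis of $E'[[s]]$ modulo $E''[[s]]$. For $y\in E$ we have $gyg^{-1}\in E'[[s]]$, and therefore
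$$gy=\sum_ic_i\frac{\ptl g}{\ptl s_i}+hg\qquad\mbox{with }c_i\in\F[[s]],\ h\in E''[[s]].\eqno(2.6)$$
Comparing coefficients gives $ZE\subset Z+E''Z$. Thus $U(H')Z$ is a right ideal containing 1, so it equals $U(L)$. By the Poincar\'e--Birkhoff--Witt theorem, multiplication $U(H)\otimes Z\to U(L)$ is bijective. Hence $U(H')=U(H)$ and $H'=H$. $\Box$
\psp

The second lemma comes from differential algebra (see [T, Statement 5]). We include a proof.
\psp

{\bf Lemma 2.4}. {\it Let $\ptl_1,\dots,\ptl_n$ be commuting $\F$-derivations of a field $Q$, with $n\geq1$. Any elements $y_1,\dots,y_m\in Q$ lie in an $\F$-subalgebra $R$ that is stable under the $\ptl_i$ and has the following property. For each $0\neq a\in R$ there is a maximal ideal $\mm$ with}
$$a\notin\mm,\qquad\dim_{\F}R/\mm<\infty,\qquad\bigcap_k\mm^k=0.\eqno(2.7)$$

{\it Proof}. Order the indices $\mu=(\theta,j)\in\mathbb{N}^n\times\{1,\dots,m\}$ lexicographically by $(|\theta|,j,\theta)$. Write $y_{\mu}=\ptl^{\theta}y_j$ and $\mu+\eta=(\theta+\eta,j)$, and put $R_{\mu}=\F[y_{\nu}\mid\nu<\mu]$.

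Call $\mu$ dependent if $y_{\mu}$ is algebraic over $\Frac R_{\mu}$. In that case choose a nonzero polynomial $h$ over $R_{\mu}$ of least degree with $h(y_{\mu})=0$, and put $s_{\mu}=h'(y_{\mu})\neq0$. Repeated differentiation gives
$$s_{\mu}y_{\mu+\eta}\in R_{\mu+\eta}\qquad\mbox{for }0\neq\eta\in\mathbb{N}^n.\eqno(2.8)$$
By Dickson's lemma, there are finitely many dependent indices $\mu_i$ such that every dependent index has the form $\mu_i+\eta$. Put $s=\prod_i s_{\mu_i}$, and let $R$ be generated by $1/s$ and all the $y_{\mu}$. It is stable under the $\ptl_i$. Fix $\nu$ greater than all the $\mu_i$. For $\mu\geq\nu$, (2.8) shows that $y_{\mu}$ either lies in $R_{\mu}[1/s]$ or is transcendental over it. So $R$ is a polynomial ring, possibly in infinitely many variables, over the finitely generated domain $R_{\nu}[1/s]$.

Translate the variables by elements of $\F$ so that $a$ has a nonzero constant term. Choose a maximal ideal $\mm_0$ of $R_{\nu}[1/s]$ not containing this term. Let $\mm$ be generated by $\mm_0$ and the variables. Then (2.7) follows from the Nullstellensatz and from Krull's intersection theorem for $\mm_0$. $\Box$
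\psp

{\it Proof of Theorem 2.2}. We may assume $n=\dim_QQL\geq1$. Choose $z_1,\dots,z_n\in Q$ and a $Q$-basis $\ptl_1,\dots,\ptl_n$ of $QL$ with $\ptl_i(z_j)=\delta_{ij}$. The brackets $[\ptl_i,\ptl_j]$ lie in $QL$ and kill every $z_l$, so they vanish. Apply Lemma 2.4 to the coefficients of a finite generating set of $L$. Then $L\subset M=\bigoplus_i R\ptl_i$. For $v=\sum v_i\ptl_i$ and $w=\sum w_i\ptl_i$ in $M$,
$$[v,w]_i=\sum_j\bigl(v_j\ptl_j(w_i)-w_j\ptl_j(v_i)\bigr).\eqno(2.9)$$

Fix an ideal $\mm$ as in (2.7), and set
$$H=\{v\in L\mid v_i\in\mm\mbox{ and }\ptl_j(v_i)\in\mm\mbox{ for all }i,j\}.\eqno(2.10)$$
Second-order vanishing is used in the same way in [Be]. The space $H$ has finite codimension in $L$. It is a subalgebra, since the coefficients of a bracket of two of its elements lie in $\mm^2$. By Lemma 2.3, $H$ is finitely generated.

For $v\in H$ we have $v(R)\subset\mm$ and $v^2(R)\subset\mm^2$. So $v$ preserves $\mm^k$, and $v^{k+1}(\mm^k)\subset\mm^{k+1}$. By (2.9), $\ad v$ preserves $\mm^kM$, and it acts on $\mm^kM/\mm^{k+1}M$ by applying $v$ to the coefficients. Thus $\ad v$ is nilpotent on each $M/\mm^kM$. Any finite-dimensional $\ad v$-stable subspace of $L$ embeds in $M/\mm^kM$ for large $k$. Hence $\ad v$ is locally-nilpotent on $L$.

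By Lemma 2.3 and induction on $c$, each term $H^{(c)}$ of the derived series has finite codimension in $H$ and is finitely generated. By Engel's theorem, $H/H^{(c)}$ is nilpotent. It remains to prove $H^{(n)}=0$. We use the following observation.

$(*)$ In a Lie algebra $\mathfrak{h}$ with locally-nilpotent adjoint operators, a subalgebra $N$ of finite codimension $c$ contains $\mathfrak{h}^{(c)}$.

\noindent Indeed, if $c>0$, Engel's theorem for the action of $N$ on $\mathfrak{h}/N$ makes $N$ an ideal of codimension one in a larger subalgebra, and we induct on $c$.

Let $\mm'$ be any maximal ideal of finite codimension in $R$, and put $\F'=R/\mm'$. By (2.9), the kernel $N$ of the $\F'$-linear evaluation map
$$\F'\otimes_{\F}H\longrightarrow M/\mm'M=(\F')^n$$
is a subalgebra, of codimension at most $n$ over $\F'$. The subalgebra $N\cap H$ has finite codimension in $H$, so it contains some $H^{(c)}$ by $(*)$. Now apply $(*)$ over $\F'$ to the image of $N$ in the nilpotent algebra $\F'\otimes(H/H^{(c)})$. We obtain $H^{(n)}\subset\mm'M$. The ideals $\mm'$ have zero intersection by (2.7), so $H^{(n)}=0$. $\Box$
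\psp

{\bf Corollary 2.5}. {\it Let $\A$ be any domain over $\F$, and let $\D\subset\Der\A$ be a locally-finite Lie subalgebra of finite rank. Every finitely generated subalgebra $\dd\subset\D$ is finite-dimensional, and $\A$ is a union of finite-dimensional $\dd$-modules.}

{\it Proof}. Since the rank is finite, the elements of $\D$ are determined by their values on finitely many $z_i\in\A$. For $v,w\in\D$, all the elements $((\ad v)^kw)(z_i)$ lie in the finite-dimensional space $\F[v]\,w\,\F[v]z_i$. So $\ad v$ is locally-finite, and Theorem 2.2 applies. If $\xi_1,\dots,\xi_r$ is a basis of $\dd$ and $a\in\A$, then $U(\dd)a=\F[\xi_1]\cdots\F[\xi_r]a$ is finite-dimensional. $\Box$
\psp

{\it Proof that} (a) {\it implies} (b) {\it in Theorem 2.1}. If $\D=0$, then $\A$ is a field and we take $\B=K=\A$. Suppose that $\D$ has rank $n\geq1$.

We first choose $\dd$. The $n\times n$ determinants $\delta=\det(\eta_i(a_j))$, with $\eta_i\in\D$ and $a_j\in\A$, generate a nonzero ideal. This ideal is stable, because $\xi(\eta(a))=[\xi,\eta](a)+\eta(\xi(a))$. So finitely many of the determinants generate $\A$. Let $\dd$ be generated by the $\eta_i$ occurring in them, together with the given finite subset of $\D$. It is finite-dimensional by Corollary 2.5. Cramer's rule gives $\delta\D\subset\A\dd$ for each chosen $\delta$. Hence $\A\D=\A\dd$. In particular, $\A$ is $\dd$-simple and $K=\A^{\dd}$ is a field.

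Next we write $\A$, after extension of scalars, as a union of algebras of functions on orbits. Let $V$ run over the finite-dimensional faithful $\dd$-submodules of $\A$. They form a directed family with union $\A$. Let $G_V\subset GL(V)$ be the hull of $\dd$, and let $\B_V$ be the $K$-subalgebra generated by $V$. By (F4), the action of $G_V$ on $K\otimes\operatorname{Sym}V$ descends to $\B_V$. For $V\subset V'$, restriction maps $G_{V'}$ onto $G_V$.

The group $S_V=(G_V,G_V)$ has Lie algebra $[\dd,\dd]$, so the maps $S_{V'}\to S_V$ are isogenies. Being the commutator subgroup of a connected group, $S_V$ is a semidirect product of a semisimple group and a unipotent group. Replacing the semisimple factor by its simply connected cover, we get one algebraic group $S$ that maps compatibly onto all the $S_V$.

Let $\Omega$ be an algebraic closure of $Q=\Frac\A$, and extend all these groups to $\Omega$. The algebra $\tilde{\A}=\Omega\otimes_K\A$ is a $\dd$-simple domain by (F1) and (F2). The multiplication map $\tilde{\A}\to\Omega$ defines compatible points $z_V$ of the varieties $X_V=\Spec(\Omega\otimes_K\B_V)$. Put
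$$O_V=G_Vz_V=G_V/H_V.$$
The ideal of $O_V$ is $\dd$-stable and lies in the kernel of $\tilde{\A}\to\Omega$. It therefore generates a proper stable ideal of $\tilde{\A}$, and so it is zero. Thus $O_V$ is dense and open in $X_V$. The ideal $J_V$ of its complement is nonzero and stable, so $J_V\tilde{\A}=\tilde{\A}$. A regular function on $O_V$ is multiplied into $\Omega\otimes_K\B_V$ by a power of $J_V$, and hence belongs to $\tilde{\A}$. Consequently
$$\tilde{\A}=\bigcup_V\Omega[O_V].\eqno(2.11)$$

Now we show that this union eventually grows only by weight vectors. The linear algebraic group $T_V=G_V/H_VS_V$ is connected and commutative, so
$$\Omega[T_V]=\Omega[\G_V]\otimes\operatorname{Sym}P_V.\eqno(2.12)$$
Here $\G_V$ is its character group and $P_V$ is its space of additive characters. By (F4), differentiation embeds $P_V$ in $\Omega\otimes\dd^*$. The weight vectors of $\Omega[O_V]$ are $S_V$-invariant, so they are the nonzero multiples of the characters of $T_V$. Since the characters of $G_V$ are defined over $\F$, taking weights embeds $\G_V$ in $(\dd/[\dd,\dd])^*$.

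As $V$ grows, $\dim P_V$ is nondecreasing and bounded, while the stabilizers of $z_V$ in $S$ form a decreasing family of closed subgroups. Choose $V_0$ such that both are constant for $V\supset V_0$, and abbreviate the index $V_0$ to $0$. The projections $O_V\to T_V$ are smooth, and their fibres are the $S$-orbits. For $V\supset V_0$, consider the $G_V$-equivariant map
$$O_V\longrightarrow O_0\times_{T_0}T_V.\eqno(2.13)$$
Over the identity of $T_V$ it is the bijection $Sz_V\to Sz_0$, so it is bijective. Its target is smooth and the characteristic is 0, so it is an isomorphism. Flat base change along $T_V\to T_0$, together with $P_V=P_0$, gives
$$\Omega[O_V]=\Omega[O_0]\otimes_{\Omega[\G_0]}\Omega[\G_V].\eqno(2.14)$$

Set $\G=\bigcup_V\G_V$. Weight spaces commute with extension of scalars. So we can choose a weight vector $x^{\al}\in\A$ for each $\al\in\G$, multiplicatively on $\G_0$. By (F2), these vectors satisfy (2.3) for some $f$. By (2.11) and (2.14),
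$$\tilde{\A}=\bigoplus_{\al\in\G/\G_0}\Omega[O_0]x^{\al}.\eqno(2.15)$$
Hence $J_0$ already generates the unit ideal of $\Omega[O_0]$. For $j\in J_0$, the open set $\{j\neq0\}$ of $O_0$ is a principal open set of $X_0$, so it is affine. These two facts imply that $O_0$ is affine.

Finally we descend to $K$. Put $Q_0=\Frac\B_0$ and $\B=\A\cap Q_0$. By (2.15),
$$\Omega[O_0]=\tilde{\A}\cap\Frac(\Omega\otimes_KQ_0).$$
Since $Q$ has a $Q_0$-basis containing 1, we also have
$$(\Omega\otimes_KQ)\cap\Frac(\Omega\otimes_KQ_0)=\Omega\otimes_KQ_0.$$
Therefore $\Omega[O_0]=\Omega\otimes_K\B$. So $\B$ is finitely generated over $K$. It is $\dd$-stable, hence $G_0$-stable by (F4). It satisfies (2.1), since that condition holds over $\Omega$, and its group of weights is $\G_0$. Now (2.15) descends to (2.4). This proves Theorem 2.1. $\Box$

\section{Simple Lie Algebras of Witt Type}

In this section we find the structure space of the Lie algebras $\A\D$, where $(\A,\D)$ is as in Theorem 2.1 and satisfies (1.2). We begin with a standard form that does not refer to $\D$.

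Let $X$ be an affine variety over $\F$ on which a connected linear algebraic group $G$ acts transitively. The units of $\F[X]$ with value 1 at a chosen base point form a group $\{x^{\al}\mid\al\in\G_0\}$. By (F3), they are semi-invariants of $G$, and their characters are distinct by transitivity. So they span a copy of $\F[\G_0]$.

Take integers $p,q\geq0$, an additive subgroup $\G$ that spans $\F^{p+q}$, and an embedding $\G_0\subset\G$. We call
$$\R=\F[X]\otimes_{\F[\G_0]}\F[\G]\eqno(3.1)$$
a {\it homogeneous $\G$-algebra}. Put $\A=\R[t_1,\dots,t_p]$. Identify $\F^p$ with $\F^p\times0\subset\F^{p+q}$, and write $t_e=\sum_j e_jt_j$ for $e\in\F^p$. Define $\W(\R;p,q;\G)$ to be the set of $v\in\Der\A$ for which there is a linear map $\lmd_v:\F^{p+q}\to\A$, necessarily unique, such that
$$v(x^{\al})=\lmd_v(\al)x^{\al},\qquad v(t_e)=\lmd_v(e)\qquad\mbox{for }\al\in\G,\ e\in\F^p.\eqno(3.2)$$
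We exclude the trivial case $p=q=0$, $\R=\F$. If $X$ is the affine space of dimension $\ell$, then $\R=\F[\G][y_1,\dots,y_{\ell}]$ and we obtain the algebra $\W(\ell,p,q;\G)$ of [SXZ].

Let $\mathcal{N}_{p,q}$ be the set of pairs $(\G,\R)$, where $\R$ is taken up to algebra isomorphisms preserving each line $\F x^{\al}$. The group
$$G_{p,q}=\{g\in GL(\F^{p+q})\mid g(\F^p)=\F^p\}\eqno(3.3)$$
acts on $\mathcal{N}_{p,q}$ by replacing $\G$ with $g(\G)$ and relabelling $x^{\al}$ as $x^{g(\al)}$.
\psp

{\bf Theorem 3.1}. (i) {\it Up to isomorphism, the algebras $\W(\R;p,q;\G)$ are exactly the Lie algebras $\A\D$ such that $\A$ is $\D$-simple, $\A^{\D}=\F$, and $\D\neq0$ is a locally-finite Lie algebra of finite rank. They are simple.}

(ii) {\it $\W(\R;p,q;\G)\cong\W(\R';p',q';\G')$ if and only if $(p,q)=(p',q')$ and there are $g\in G_{p,q}$ and an algebra isomorphism $\vf:\R\to\R'$ with}
$$g(\G)=\G',\qquad\vf(x^{\al})\in\F^{\times}x^{g(\al)}\quad\mbox{\it for }\al\in\G.\eqno(3.4)$$
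{\it Thus the structure space is the disjoint union of the sets $\mathcal{N}_{p,q}/G_{p,q}$.}
\psp

{\it Proof of} (i). We shall use the following remark twice. Suppose that $\B$ is smooth over a subalgebra $C_0$, that $\A=\B\otimes_{C_0}C$, and that a set of $C_0$-derivations of $\B$ spans all tangent spaces of the fibres of $\Spec\B\to\Spec C_0$. Then this set generates the $\A$-module $\Der_C\A$. Indeed, it generates $\Der_{C_0}\B$, and the module of relative differentials is finitely generated and projective.

First let $\W=\W(\R;p,q;\G)$. We may assume that $G$ acts faithfully on $X$. Set
$$\dd=\{(\xi,c)\in\Lie G\oplus(\F^{p+q})^*\mid\xi(x^{\al})=c(\al)x^{\al}\mbox{ for }\al\in\G_0\}.\eqno(3.5)$$
Let $(\xi,c)$ act on $\A$ by $\xi$ on $\F[X]$, by $x^{\al}\mapsto c(\al)x^{\al}$ and by $t_e\mapsto c(e)$. This makes $\dd$ a Lie algebra of derivations contained in $\W$.

Put $\B=\F[X][t_1,\dots,t_p]$ and $T=\Spec\F[\G_0][t_1,\dots,t_p]$. The group $G\times\mathbb{G}_a^p$ is transitive on $\Spec\B$, and it acts on $T$ through a homomorphism onto $T$. It follows that every $c$ occurs in (3.5), that $\Spec\B\to T$ is smooth, and that the elements $(\xi,0)\in\dd$ span the tangent spaces of its fibres. Any $v\in\W$ can be changed by an element of $\A\dd$ so that $\lmd_v=0$. The remark, with $C=\F[\G][t_1,\dots,t_p]$, then gives $\W=\A\dd$.

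Let $G'$ be the hull of the image of $\dd$ in $\Lie(G\times\mathbb{G}_a^p)$. Since every $c$ occurs, no nontrivial multiplicative or additive character of $T$ is trivial on $G'$. So $G'$ maps onto $T$. Its Lie algebra also spans the tangent spaces of the fibres. Hence all its orbits in the irreducible variety $\Spec\B$ are open, and $G'$ is transitive. The weight vectors of $\B$ are its units, so its group of weights is $\G_0$. Embedding $\G$ in $(\dd/[\dd,\dd])^*$ by $\al(\xi,c)=c(\al)$, we see that $(\A,\dd)$ is a standard pair with $K=\F$. So $\W$ is of the required kind. It is simple by Jordan's theorem quoted in Section 1.

Conversely, by Theorem 2.1 it suffices to consider a standard pair $(\A,\dd)$ with $K=\F$. Write $\Spec\B=G/H$ and $T=G/H(G,G)$. As in (2.12), $\F[T]=\F[\G_0]\otimes\operatorname{Sym}P$, where $P$ embeds in $\dd^*$ by $t\mapsto(\xi\mapsto\xi(t))$. Since $\F^{\times}$ is divisible, the characters $x^{\al}$ of $T$ extend to a multiplicative family of weight vectors $x^{\al}$, $\al\in\G$.

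Put $C=\F[\G]\otimes\operatorname{Sym}P$. The fibres of $G/H\to T$ are the $(G,G)$-orbits, so (F4) and the remark give $\Der_C\A=\A[\dd,\dd]$. Consequently, a derivation $v$ lies in $\A\dd$ if and only if there is a linear map $\lmd:\dd^*\to\A$ with
$$v(x^{\al})=\lmd(\al)x^{\al},\qquad v(t)=\lmd(t)\qquad\mbox{for }\al\in\G,\ t\in P.\eqno(3.6)$$
Let $E$ be the span of $\G$ in $\dd^*$. It is enough to define $\lmd$ on $E$ and to require the second equation for $t\in E\cap P$, since we can then extend $\lmd$ to $E+P$ by using $v|_P$. Choose coordinates with $E=\F^{p+q}$ and $E\cap P=\F^p$. Then (3.6) becomes (3.2).

It remains to split off $t_1,\dots,t_p$. For each $j\leq p$, choose a vector in the Lie algebra of the unipotent part of $T$ that sends $t_i$ to $\delta_{ij}$. Lift it to $\Lie G$ and take the nilpotent part of the lift. We obtain a unipotent one-parameter subgroup $u_j$ that translates $t_j$ and fixes the other $t_i$ and all $x^{\al}$ with $\al\in\G_0$. Let $X\subset G/H$ be defined by $t_1=\cdots=t_p=0$. Then
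$$X\times\F^p\to G/H,\qquad(z,c)\mapsto u_1(c_1)\cdots u_p(c_p)z\eqno(3.7)$$
is an isomorphism. In particular, $X$ is irreducible. The kernel of $G\to\mathbb{G}_a^p$ is transitive on $X$, hence so is its identity component. By (3.7), $\B=\F[X][t_1,\dots,t_p]$ with $\F[\G_0]\subset\F[X]$. By (F3), the units of $\F[X]$ are the nonzero multiples of the $x^{\al}$, $\al\in\G_0$. So $\A=\R[t_1,\dots,t_p]$ with $\R$ as in (3.1).
\psp

{\it Proof of} (ii). Denote the two Lie algebras by $\W$ and $\W'$. Given $g$ and $\vf$, extend $\vf$ to $\A\to\A'$ by $t_e\mapsto t'_{g(e)}$. For $v\in\W$, the derivation $\vf v\vf^{-1}$ satisfies (3.2) with the linear map $\vf\circ\lmd_v\circ g^{-1}$. By symmetry, conjugation by $\vf$ is an isomorphism $\W\to\W'$.

Now let $\sgm:\W\to\W'$ be an isomorphism. We first show that it comes from an isomorphism $\A\to\A'$. This step follows the known method of recovering points from subalgebras of finite codimension (see [A], [G], [Si]; compare also [Sk]).

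By a point we mean an algebra homomorphism $z:\A\to\F$, and we write $\mm_z$ for its kernel. Points separate the elements of $\A$. To see this, let $0\neq a=\sum_{\al\in\G/\G_0}b_{\al}x^{\al}$ with $b_{\al}\in\F[X][t_1,\dots,t_p]$. Take a point of $X\times\F^p$ at which some $b_{\al}$ is nonzero. Since $\F^{\times}$ is divisible, it extends to $\A$, and its extensions form a torsor under $\operatorname{Hom}(\G/\G_0,\F^{\times})$. Distinct cosets define distinct characters of this group, so $a$ is nonzero at one of the extensions.

The span of $\W(\A)$ is a nonzero stable ideal, so it equals $\A$. For a prime $\pp$, put
$$\W_{\pp}=\{v\in\W\mid v(\A)\subset\pp\}.$$
This is a proper subalgebra containing $\pp\W$. Since $\W$ is a finitely generated $\A$-module, $\W_{\mm_z}$ has finite codimension. Moreover, $\W_{\mm_z}\subset\W_{\mm_y}$ implies $\mm_z\W(\A)\subset\mm_y$, and hence $z=y$.

We claim that every proper subalgebra $M$ of finite codimension lies in some $\W_{\mm_z}$. The space $M_1=\{v\in M\mid[v,\W]\subset M\}$ has finite codimension. The set $I=\{a\in\A\mid a\W\subset M\}$ is a proper $M$-stable ideal. Fix $v\in M_1$. The elements $a$ with $av\in M_1$ form a subspace of finite codimension in $\A$, and for them
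$$[v,aw]-[av,w]=v(a)w+w(a)v\in M\qquad\mbox{for }w\in\W.\eqno(3.8)$$
Taking $w\in\A v$ gives $\A v(a)v\subset M$. Replacing $w$ by $v(a)w$ in (3.8) then gives $v(a)^2\in I$.

Let $\pp$ be a prime minimal over $I$. It is $M$-stable by (F1), and $v$ induces a derivation of $\A/\pp$ with finite-dimensional image. This derivation is zero, since $v(b)\neq0$ in $\A/\pp$ would make the elements $v(b^k)$, $k\geq1$, linearly independent. So $M_1\subset\W_{\pp}$. Then $\W/\W_{\pp}$ is a nonzero finite-dimensional torsion-free $\A/\pp$-module, which forces $\A/\pp=\F$. Since $M(\pp)\subset\pp$, we get $M\subset\W_{\pp}$, as claimed.

Thus the $\W_{\mm_z}$ are exactly the maximal subalgebras of finite codimension, and $\sgm$ induces a bijection $z\mapsto z'$ between the points of $\A$ and of $\A'$. Since $(a-a(z))v\in\W_{\mm_z}$, we have
$$\bigl(\sgm(av)(b)\bigr)(z')=a(z)\,\bigl(\sgm(v)(b)\bigr)(z')\qquad\mbox{for }a\in\A,\ b\in\A',\ v\in\W.\eqno(3.9)$$
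Write $1=\sum_i\sgm(v_i)(b_i)$ and define $\vf(a)=\sum_i\sgm(av_i)(b_i)$. Then $\vf(a)(z')=a(z)$. So $\vf$ is an algebra homomorphism, and it is bijective by symmetry. By (3.9), $\sgm(av)=\vf(a)\sgm(v)$. Applying $\sgm$ to $[v,aw]=v(a)w+a[v,w]$, we obtain
$$\sgm(v)=\vf v\vf^{-1}\qquad\mbox{for }v\in\W.\eqno(3.10)$$

We now recover the parameters. By (F3) and (2.5), the units of $\A$ are the nonzero multiples of the $x^{\al}$. So there is a group isomorphism $g:\G\to\G'$ with $\vf(x^{\al})\in\F^{\times}x^{g(\al)}$. By (3.2) and (3.10),
$$\lmd_{\sgm(v)}(g(e))=\vf(\lmd_v(e))\qquad\mbox{for }v\in\W\eqno(3.11)$$
and $e\in\G$. Since every $c$ occurs in (3.5), the maps $\lmd_v$ have zero common kernel, and the same holds for $\W'$. Thus $g$ and $g^{-1}$ preserve $\F$-linear relations. Hence $g$ extends to a linear isomorphism $\F^{p+q}\to\F^{p'+q'}$ that satisfies (3.11) for all $e$.

The subspace $\F^p$ is characterized by
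$$e\in\F^p\iff\mbox{there is $a\in\A$ with $v(a)=\lmd_v(e)$ for all $v\in\W$}.\eqno(3.12)$$
For $e\in\F^p$, take $a=t_e$. For $e\notin\F^p$, choose $v=(\xi,c)\in\dd$ with $c(\F^p)=0$ and $c(e)=1$. We may replace $\xi$ by its semisimple part. Then $v$ is diagonalizable on $\A$, so $v(a)=1$ is impossible. This proves (3.12).

By (3.10)--(3.12), $g(\F^p)=\F^{p'}$. So $(p,q)=(p',q')$ and $g\in G_{p,q}$. Finally, $\W'$ kills $\vf(t_e)-t'_{g(e)}$, so this element lies in $\F$. Hence $\vf$ maps the ideal $(t_1,\dots,t_p)$ onto an ideal $(t'_1-c_1,\dots,t'_p-c_p)$ with $c_j\in\F$. Passing to the quotients gives an isomorphism $\R\to\R'$ satisfying (3.4). $\Box$
\psp

The last result locates the algebras of [SXZ] in the structure space and exhibits families outside them.
\psp

{\bf Corollary 3.2}. (i) {\it A Lie algebra in Theorem 3.1 arises from a solvable $\D$, of any dimension, if and only if it is isomorphic to some $\W(\ell,p,q;\G)$.}

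(ii) {\it Let $Y$ and $Y'$ be affine homogeneous varieties of connected linear algebraic groups, with no nonconstant units. Then
$$\W(\F[Y]\otimes\F[\G];p,q;\G)\cong\W(\F[Y']\otimes\F[\G'];p',q';\G')$$
if and only if $Y\cong Y'$ as varieties, $(p,q)=(p',q')$, and $\G'=g(\G)$ for some $g\in G_{p,q}$.}

{\it Proof}. (i) If $\D$ is solvable, then so is $G$ by (F4). The variety $X$ in (3.7) is then homogeneous under a connected solvable linear algebraic group. By Rosenlicht [R, Theorem 5], such a variety is isomorphic to the product of an affine space and a torus. Hence $\R=\F[\G][y_1,\dots,y_{\ell}]$. Conversely, $\W(\ell,p,q;\G)$ arises from a commutative $\D$.

(ii) Sufficiency follows from Theorem 3.1(ii). For necessity, take $\vf$ as in (3.4), so that $\vf(x^{\al})=\chi(\al)x^{g(\al)}$ for a character $\chi$ of $\G$. Factoring out the ideal generated by the elements $x^{\al}-1$, and its image under $\vf$, gives $\F[Y]\cong\F[Y']$. $\Box$
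\psp

For example, let $Y$ be the quotient of $SL_n$ by a maximal torus, with $n\geq2$. Its Picard group is nonzero, so it is not an affine space. For each $n$ and each $(p,q)$, we therefore obtain a full copy of the moduli space $\mathcal{M}_{p,q}$ of [SXZ], consisting of simple Lie algebras not isomorphic to any algebra classified there. We have not classified affine homogeneous varieties up to isomorphism of varieties. Corollary 3.2(ii) shows that they must occur as parameters in any description of the structure space.

\vspace{0.8cm}
\noindent{\Large\bf References}

\begin{description}
\item[{[A]}] I. Amemiya, Lie algebra of vector fields and complex structure, {\it J. Math. Soc. Japan} {\bf 27} (1975), 545--549.
\item[{[Be]}] M. A. Belabbas, Rigidity for Lie algebras of locally finite derivations, arXiv:2608.12567.
\item[{[BPZ]}] O. Bezushchak, A. Petravchuk and E. Zelmanov, Automorphisms and derivations of affine commutative and PI-algebras, arXiv:2211.10781.
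\item[{[Bo]}] A. Borel, {\it Linear Algebraic Groups}, 2nd ed., Springer, 1991.
\item[{[CDR]}] M. Chitayat, D. Daigle and A. Regeta, Locally finite sets of derivations, arXiv:2606.08677.
\item[{[CD]}] A. M. Cohen and J. Draisma, From Lie algebras of vector fields to algebraic group actions, {\it Transform. Groups} {\bf 8} (2003), 51--68.
\item[{[G]}] J. Grabowski, Isomorphisms and ideals of the Lie algebras of vector fields, {\it Invent. Math.} {\bf 50} (1978), 13--33.
\item[{[J]}] D. A. Jordan, On the simplicity of Lie algebras of derivations of commutative algebras, {\it J. Algebra} {\bf 228} (2000), 580--585.
\item[{[K]}] N. Kawamoto, Generalizations of Witt algebras over a field of characteristic zero, {\it Hiroshima Math. J.} {\bf 16} (1986).
\item[{[M]}] A. R. Magid, Equivariant completions of rings with reductive group action, {\it J. Pure Appl. Algebra} {\bf 49} (1987).
\item[{[O]}] J. M. Osborn, New simple infinite-dimensional Lie algebras of characteristic 0, {\it J. Algebra} {\bf 185} (1996), 820--835.
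\item[{[P]}] D. S. Passman, Simple Lie algebras of Witt type, {\it J. Algebra} {\bf 206} (1998), 682--692.
\item[{[R]}] M. Rosenlicht, Questions of rationality for solvable algebraic groups over nonperfect fields, {\it Ann. Mat. Pura Appl.} {\bf 61} (1963), 97--120.
\item[{[Si]}] T. Siebert, Lie algebras of derivations and affine algebraic geometry over fields of characteristic 0, {\it Math. Ann.} {\bf 305} (1996), 271--286.
\item[{[Sk]}] S. M. Skryabin, Isomorphisms and derivations of modular Lie algebras of Cartan type, {\it Russian Math. Surveys} {\bf 42}:6 (1987), 245--246.
\item[{[SXZ]}] Y. Su, X. Xu and H. Zhang, Derivation-simple algebras and the structures of generalized Lie algebras of Witt type, arXiv:math/0001178.
\item[{[SZZ]}] Y. Su, K. Zhao and L. Zhu, Classification of derivation-simple color algebras related to locally finite derivations, arXiv:math/0402422.
\item[{[T]}] D. Trushin, Inheritance of properties of spectra, arXiv:0907.5526.
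\item[{[X]}] X. Xu, New generalized simple Lie algebras of Cartan type over a field with characteristic 0, arXiv:math/9911221.
\end{description}

\end{document}
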